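\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\SUB}{\mathbf{SUB}}
\newcommand{\EMB}{\mathbf{EMB}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\Id}[1]{\textup{(I$_{#1}$)}}
\newcommand{\Ed}[1]{\textup{(E$_{#1}$)}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Fil}{Fil}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
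\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Order-convex sets and universal classes]{Sublattices of lattices of order-convex sets:\\ universal classes of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a class $\KK$ of posets, let $\EMB(\KK)$ consist of the lattices embeddable into products of lattices $\Co(P)$ of order-convex sets, with $P\in\KK$. Semenova and Wehrung showed that all posets yield a finitely based variety $\SUB$, and that those of length at most $n$ yield a finitely based variety $\SUB_n$. We establish the following.
\begin{itemize}
\item[(1)] $\EMB(\KK)$ is a variety for every universal class $\KK$.
\item[(2)] $\SUB_n$ is defined within $\SUB$ by identities in $n+2$ variables, and this number is optimal.
\item[(3)] $\SUB$ is the quasivariety join of the $\SUB_n$.
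\item[(4)] All subvarieties of $\SUB_2$ are finitely based; we list them.
\item[(5)] Classes of posets of length at most $3$ yield continuum many varieties. Even when $\KK$ is given by finitely many forbidden subposets, $\EMB(\KK)$ need not be finitely based, and it is undecidable whether it is.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\Co(P)$ be the lattice of order-convex subsets of a poset $P$. A class $\KK$ of posets gives rise to two classes of lattices: the variety $\SUB(\KK)$ generated by the $\Co(P)$ with $P\in\KK$, and the class $\EMB(\KK)\subseteq\SUB(\KK)$ of lattices embeddable into products of these $\Co(P)$. We write $\SUB$ for $\EMB(\KK)$ when $\KK$ contains all posets, and $\SUB_n$ when $\KK$ consists of the posets of length at most~$n$. M.~Semenova and F.~Wehrung proved in \cite{SW1} that $\SUB$ is the variety defined by three identities (S), (U), (B). The main theorem of their paper \cite{SW2} reads as follows.

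\begin{all}{Theorem}
For each $n\geq1$, $\SUB_n$ is a variety with a finite basis of identities.
\end{all}

They treated chains in \cite{SW3}. Semenova and A.~Zamojska-Dzienio later obtained syntactic descriptions, at least for finite lattices, in the cases of trees, forests, and star-like posets \cite{SZ1,SZ2,SZ3}. In \cite{SW1,SW2,SW3} one first finds identities adapted to the class, and then builds a poset out of join-irreducible elements. The introduction of \cite{SW1} points out that no direct proof of closure under homomorphic images was available, even for $\SUB$.

We determine how far each half of the theorem above extends. The first half holds for \emph{every} class defined by forbidden finite subposets, and the proof is direct.

\begin{all}{Theorem~\ref{T:Var}}
If $\KK$ is a universal class of posets, then $\EMB(\KK)$ is a variety.
\end{all}

Neither of the two closure conditions defining universal classes can be dropped; the conclusion fails for a single seven-element poset (Example~\ref{E:Seven}).

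As to the second half, the basis of $\SUB_n$ in \cite{SW2} uses $2n+3$ variables for $n\geq3$. We find the optimal number.

\begin{all}{Theorem~\ref{T:Rank}}
The variety $\SUB_n$ is defined within $\SUB$ by $\lceil n/2\rceil$ explicit identities in $n+2$ variables, and by no set of identities in fewer variables.
\end{all}

It is natural to expect that $\EMB(\KK)$ is finitely based whenever $\KK$ is given by finitely many forbidden subposets. This is true up to length $2$ and false from length $3$ on:
\begin{itemize}\em
\item[---] Every subvariety of $\SUB_2$ is finitely based. These subvarieties correspond to the lower subsets of $\set{(i,j)\mid 0\leq i\leq j<\omega}$ \textup{(Theorem~\ref{T:Two})}.
\item[---] There are $2^{\aleph_0}$ varieties $\SUB(\KK)$ inside $\SUB_3$ \textup{(Theorem~\ref{T:Cont})}.
\item[---] Some finitely axiomatizable universal class of posets of length at most $3$ yields a variety with no finite basis \textup{(Corollary~\ref{C:NFB})}. No algorithm decides which of these classes yield finitely based varieties \textup{(Theorem~\ref{T:Undec})}.
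\end{itemize}
The first item solves Problem~5 of \cite{SW2}, and the second answers the question on countability in its Problem~2. We also solve its Problem~1: $\SUB$ is the quasivariety join of the $\SUB_n$ (Corollary~\ref{C:Quasi}).

Two of our tools come from modal logic. The use of saturated structures and maximal filters in Section~\ref{S:Hom} is modelled on K.~Fine's canonicity theorem \cite{Fine}. R.~Goldblatt \cite{Gold} extended that theorem to lattices; his conclusion is closure under canonical extensions, rather than an embedding theorem for convex sets. Section~\ref{S:Fin} adapts the method of filtration, see \cite{BRV}. The identities of Section~\ref{S:Id} are designed to detect the bi-Stirlitz tracks of \cite{SW2}.

\section{Basic concepts}\label{S:Basic}

The ordering of a poset is written $\utr$, and its strict part $\tr$. Subposets carry the induced ordering. We put $\dn q=\set{x\mid x\utr q}$ and $\up q=\set{x\mid q\utr x}$, and we call an element \emph{extremal} if it is minimal or maximal. Meets in $\Co(P)$ are intersections, and
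\begin{equation}\label{Eq:Join}
q\in X\vee Y\quad\text{iff}\quad\text{both }\dn q\text{ and }\up q\text{ meet }X\cup Y.
\end{equation}
A convex set that omits $q$ meets at most one of $\dn q$, $\up q$. Hence an element of $(X\vee Y)\setminus(X\cup Y)$ lies strictly between an element of $X$ and an element of $Y$. Reversing $\utr$ does not change $\Co(P)$, and $\Co$ turns disjoint unions into products.

A class of posets is \emph{universal} if it is closed under isomorphism, subposets, and ultraproducts. Equivalently, it is axiomatized by universal sentences; equivalently, it is defined by a set of forbidden finite subposets. From a finite set of universal axioms one can compute a finite set of forbidden subposets.

Inequalities $s\leq t$ between lattice terms count as identities. We denote by $|s|$ the number of occurrences of variables and operation symbols in $s$. Our first lemma is a quantitative form of \cite[Lemma~11.1]{SW1}.

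\begin{lemma}\label{L:Wit}
If $s\leq t$ fails in $\Co(P)$, then there is $W\subseteq P$ with $|W|\leq|s|$ such that $s\leq t$ fails in $\Co(Q)$ whenever $W\subseteq Q\subseteq P$.
\end{lemma}

\begin{proof}
Let the failure occur at convex sets $X_i$. For a term $u$, let $u^Q$ be its value in $\Co(Q)$ at the sets $X_i\cap Q$. By induction, $u^Q\subseteq u^P$. For $q\in u^P$ we define a set $W(u,q)$, of size at most $|u|$, such that $q\in u^Q$ whenever $W(u,q)\subseteq Q$. For a variable take $\set q$. For $u_1\wedge u_2$ take $W(u_1,q)\cup W(u_2,q)$. For $u_1\vee u_2$ take $W(u_i,q)$ if $q\in u_i^P$ for some $i$; otherwise $q$ lies between some $q_1\in u_1^P$ and $q_2\in u_2^P$, and we take $\set q\cup W(u_1,q_1)\cup W(u_2,q_2)$. Now put $W=W(s,q)$, where $q\in s^P\setminus t^P$.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $\varphi\colon\Co(Q)\to\Co(P)$ be a lattice homomorphism, and put $X_v=\varphi(\set v)\setminus\varphi(\es)$ for $v\in Q$.
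\begin{enumerate}
\item[(i)] If $u\neq v$, then $X_v$ is disjoint from $\varphi(\set u)$, thus from $X_u$.
\item[(ii)] If $u\tr v\tr w$, then every $x\in X_v$ lies strictly between an element of $X_u$ and an element of $X_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because $\varphi(\set u)\cap\varphi(\set v)=\varphi(\es)$. In (ii), $x$ belongs to $\varphi(\set u)\vee\varphi(\set w)$ but to neither joinand, so it lies strictly between some $y\in\varphi(\set u)$ and $y'\in\varphi(\set w)$. If $y$ or $y'$ were in $\varphi(\es)$, then both would belong to the same joinand, and so would $x$.
\end{proof}

Note that if $\Co(Q)\in\EMB(\KK)$ and $v\in Q$, then $X_v\neq\es$ for some $P\in\KK$ and some such $\varphi$.

As usual, $\J(L)$ is the set of join-irreducible elements of a lattice $L$, and $\DD$ is the join-dependency relation, see \cite{FJN}. A cover $a\leq b\vee c$ is \emph{nontrivial} if $a\nleq b,c$, and \emph{minimal} if neither $b$ nor $c$ can be decreased.

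\section{Homomorphic images}\label{S:Hom}

\begin{proposition}\label{P:Hom}
Let $L$ be a sublattice of $\Co(P)$, and let $h\colon L\to M$ be a surjective lattice homomorphism. Then $M$ embeds into $\Co(G)$ for some subposet $G$ of an elementary extension of $P$.
\end{proposition}

\begin{proof}
Expand $(P,\utr)$ by a unary predicate for each $X\in L$, and take an $\omega$-saturated elementary extension. The statements ``$X$ is convex'', ``$X\neq Y$'', ``$Z=X\cap Y$'', and, by \eqref{Eq:Join}, ``$Z=X\vee Y$'' are first-order. So the new predicates form a copy of $L$ in the lattice of convex sets of the extension. After replacing $P$ by the extension, we may assume the following.
\begin{itemize}
\item[$(*)$] Let $E$ be $P$, $\dn q$, or $\up q$, where $q\in P$. If a family consisting of $E$, of members of $L$, and of complements of members of $L$ has the finite intersection property, then its intersection is nonempty.
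\end{itemize}

Call $q\in P$ \emph{good} if the truth of $q\in X$, for $X\in L$, depends only on $h(X)$. Let $G$ be the set of good points. The rule
\[
\varphi(h(X))=X\cap G\qquad(X\in L)
\]
defines a meet-homomorphism $\varphi\colon M\to\Co(G)$. We shall prove that $\varphi$ is a lattice embedding. The following claim supplies the good points that we need.

\begin{claim}
Let $U$ be an upper subset of $M$ and let $E$ be as in $(*)$. Suppose that $E\cap A\not\subseteq Z_1\cup\dots\cup Z_r$ whenever $r\geq0$, $h(A)\in U$, and $h(Z_1),\dots,h(Z_r)\notin U$. If $h(X)\in U$, then $E\cap X$ contains a good point that belongs to no $Z\in L$ with $h(Z)\notin U$.
\end{claim}

\begin{proof}[Proof of Claim]
By Zorn's Lemma there is a filter $F$ of $M$ that is maximal subject to $h(X)\in F\subseteq U$. By maximality, for each $z\in M\setminus F$ there is $a\in F$ with $a\wedge z\notin U$.

Consider the family consisting of $E$, the sets $A\in L$ with $h(A)\in F$, and the sets $P\setminus Z$ with $h(Z)\notin F$. Take finitely many sets of the second kind, and sets $P\setminus Z_1,\dots,P\setminus Z_r$ of the third kind. There is $A\in L$, contained in all the former, such that $h(A)\in F$ and $h(A\cap Z_i)\notin U$ for all $i$. By hypothesis, some point of $E\cap A$ avoids all the $A\cap Z_i$, hence all the $Z_i$. So $(*)$ applies, and it gives $g\in E$ such that $g\in Z$ iff $h(Z)\in F$, for all $Z\in L$. This point is as required.
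\end{proof}

Suppose that $h(X)\nleq h(Y)$. Take $E=P$ and $U=\set{m\in M\mid m\nleq h(Y)}$. If $h(A)\in U$ and $h(Z_i)\notin U$ for all $i$, then $Z=Y\vee Z_1\vee\dots\vee Z_r$ satisfies $h(Z)=h(Y)$, so $A\not\subseteq Z$. Thus the Claim yields a good point in $X\setminus Y$. Hence $\varphi$ is one-to-one.

Now let $q$ be a good point of $X\vee Y$. We must show that $q$ belongs to the join of $X\cap G$ and $Y\cap G$ in $\Co(G)$. We may assume that $q\notin X\cup Y$, that $\dn q$ meets $X$, and that $\up q$ meets $Y$. Then $\dn q$ misses $Y$, so by \eqref{Eq:Join},
\[
W\cap\dn q\neq\es\quad\text{iff}\quad q\in W\vee Y,\qquad\text{for all }W\in L.
\]
As $q$ is good, this condition depends only on $h(W)$. So there is a subset $U$ of $M$ such that $h(W)\in U$ iff $W$ meets $\dn q$. It is an upper subset, since $h(W)\leq h(W')$ implies $h(W')=h(W\vee W')$. The hypothesis of the Claim holds for $E=\dn q$, because $A$ meets $E$ while the $Z_i$ do not. Therefore $X\cap G$ meets $\dn q$. Dually, $Y\cap G$ meets $\up q$, and we are done.
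\end{proof}

\begin{theorem}\label{T:Var}
Let $\KK$ be a universal class of posets. Then $\EMB(\KK)=\SUB(\KK)$. In particular, $\EMB(\KK)$ is a variety.
\end{theorem}

\begin{proof}
It suffices to show that every subdirectly irreducible $M\in\SUB(\KK)$ embeds into some $\Co(G)$ with $G\in\KK$. By J\'onsson's Lemma \cite{Jon}, $M$ is a homomorphic image of a sublattice of an ultraproduct $\prod_{\mathcal U}\Co(P_i)$, where all $P_i\in\KK$. By \L o\'s's Theorem and \eqref{Eq:Join}, the map $(X_i)/\mathcal U\mapsto\prod_{\mathcal U}X_i$ embeds this ultraproduct into $\Co(P)$, where $P=\prod_{\mathcal U}P_i\in\KK$. Now apply Proposition~\ref{P:Hom}; the poset $G$ satisfies every universal sentence true in $P$, so it belongs to $\KK$.
\end{proof}

A class defined by connected forbidden subposets is closed under disjoint unions, so products are not needed in that case.

\begin{corollary}\label{C:Conn}
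Let $\mathcal F$ be any set of finite connected posets. The lattices that embed into $\Co(P)$, for some poset $P$ with no subposet isomorphic to a member of $\mathcal F$, form a variety.
\end{corollary}

Forbidding the $(n+2)$-element chain gives $\SUB_n$. Other choices give the disjoint unions of chains, the forests, the N-free posets, or the posets in which each element is comparable with at most $d$ others.

We now show that both closure conditions on $\KK$ are needed.

\begin{example}
The class $\KK$ of finite chains is closed under subposets, but $\EMB(\KK)$ is not a variety.
\end{example}

\begin{proof}
By Lemma~\ref{L:Wit}, $\Co(\mathbb Z)\in\SUB(\KK)$. Let $\varphi\colon\Co(\mathbb Z)\to\Co(P)$ be a homomorphism with $X_0\neq\es$. By Lemma~\ref{L:Lift}, the sets $X_v$, for $v\in\mathbb Z$, are nonempty and pairwise disjoint, so $P$ is infinite. Hence $\Co(\mathbb Z)\notin\EMB(\KK)$.
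\end{proof}

\begin{example}\label{E:Seven}
There is a seven-element poset $P$ such that $\EMB(\set P)$ is not a variety, although every ultrapower of $P$ is isomorphic to $P$.
\end{example}

\begin{proof}
Let the ordering of $P=\set{y,z,m,s,b,t,d}$ be generated by
\[
y,z\tr m,s;\qquad m,s\tr b\tr t;\qquad s\tr d,
\]
and put $Q=P\setminus\set m$. The map that sends $m$ to $s$ and fixes $Q$ is order-preserving. It follows that $\set{X\in\Co(P)\mid m\in X\Rightarrow s\in X}$ is a sublattice of $\Co(P)$, and that $X\mapsto X\cap Q$ is a homomorphism from it onto $\Co(Q)$. Thus $\Co(Q)\in\SUB(\set P)$.

Suppose that some homomorphism $\varphi\colon\Co(Q)\to\Co(P)$ has $X_s\neq\es$, and let $x\in X_s$. By Lemma~\ref{L:Lift}, the sets $X_y$, $X_z$ have elements on one side of $x$, and $X_b$, $X_t$, $X_d$ have elements on the other. Only $s$ has two elements strictly on one side and three on the other. So $X_s=\set s$, the points $y$, $z$ lie one each in $X_y$, $X_z$, and the points $b$, $t$, $d$ lie one each in $X_b$, $X_t$, $X_d$. Applying Lemma~\ref{L:Lift}(ii) to $s\tr b\tr t$, we get first $b\in X_b$ and then $t\in X_t$.

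In $\Co(Q)$ we have $(\set y\vee\set b)\cap(\set z\vee\set b)=\set s\vee\set b$. Hence $m\in\varphi(\set s)\vee\varphi(\set b)$. Neither joinand contains $y$ or $z$, so one of them contains $m$. Moreover $m\notin\varphi(\es)$, for otherwise $b\in\varphi(\set t)$ by convexity. Therefore $m\in X_b$. By Lemma~\ref{L:Lift}(ii), $m$ is comparable with $s$, a contradiction. So $\Co(Q)\notin\EMB(\set P)$.
\end{proof}

\section{The identities \Id{k,l}}\label{S:Id}

Define lattice terms by
\[
[z_1]_c=z_1,\qquad[z_1,\dots,z_r]_c=z_1\wedge\bigl(c\vee[z_2,\dots,z_r]_c\bigr).
\]
For $k,l\geq1$, let \Id{k,l} be the following identity in the $k+l+1$ variables $t$, $x_1,\dots,x_k$, $y_1,\dots,y_l$:
\begin{align*}
t\wedge\bigl([x_1,\dots,x_k]_{y_1}&\vee[y_1,\dots,y_l]_{x_1}\bigr)\leq(t\wedge x_1)\vee(t\wedge y_1)\\
&\vee\bigvee_{1\leq i<k}\Bigl(t\wedge\bigl(y_1\vee[x_1,\dots,x_{i-1},x_i\wedge x_{i+1}]_{y_1}\bigr)\Bigr)\\
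&\vee\bigvee_{1\leq j<l}\Bigl(t\wedge\bigl(x_1\vee[y_1,\dots,y_{j-1},y_j\wedge y_{j+1}]_{x_1}\bigr)\Bigr).
\end{align*}
Thus \Id{1,1} is distributivity, and \Id{l,k} is \Id{k,l} with its variables renamed.

\begin{lemma}\label{L:Holds}
If $P$ has length at most $k+l-1$, then $\Co(P)$ satisfies \Id{k,l}.
\end{lemma}

\begin{proof}
Substitute convex sets $T$, $X_i$, $Y_j$, and put $U_i=[X_i,\dots,X_k]_{Y_1}$ and $V_j=[Y_j,\dots,Y_l]_{X_1}$. Let $q\in T\cap(U_1\vee V_1)$. If $q\in X_1\cup Y_1$, then $q$ belongs to the right hand side. Otherwise, up to duality, $q_1\tr q\tr r_1$ for some $q_1\in U_1$ and $r_1\in V_1$. Then $Y_1$ misses $\dn q$. As $U_i\subseteq Y_1\vee U_{i+1}$, we find successively $q_{i+1}\utr q_i$ with $q_{i+1}\in U_{i+1}$. Arguing likewise above $q$, we obtain
\[
q_k\utr\dots\utr q_1\tr q\tr r_1\utr\dots\utr r_l,\qquad q_i\in X_i,\ r_j\in Y_j.
\]
Two consecutive terms must coincide, say $q_i=q_{i+1}$. Since $q_{j+1}\utr q_j\utr r_1\in Y_1$, downward induction gives $q_j\in[X_j,\dots,X_{i-1},X_i\cap X_{i+1}]_{Y_1}$ for $j\leq i$. Hence $q$ belongs to the $i$th term of the first large join.
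\end{proof}

For the converse we need some notions from \cite{SW1,SW2}. A \emph{Stirlitz track} of length $k$ consists of join-irreducible elements $a_0,\dots,a_k$, $a'_1,\dots,a'_k$ such that $a_i\leq a_{i+1}\vee a'_{i+1}$ is a minimal nontrivial cover for $0\leq i<k$, and $a_i\leq a'_i\vee a_{i+1}$ for $0<i<k$. A \emph{bi-Stirlitz track} of index $(k,l)$ is a pair of Stirlitz tracks $(a_i,a'_i)$ and $(b_j,b'_j)$, of lengths $k$ and $l$, with $a_0=b_0\leq a_1\vee b_1$. We use three facts about a lattice $L\in\SUB$.
\begin{itemize}
\item[(F1)] If $L\notin\SUB_n$, then the filter lattice $\Fil L$, ordered by reverse inclusion, has a bi-Stirlitz track of some index $(k,l)$ with $k+l=n+1$. This is \cite[Theorem~6.4, Propositions~5.5 and~6.2]{SW2}; note that a Stirlitz track of length $n$ gives a bi-Stirlitz track of index $(n,1)$ with $b_1=a'_1$ and $b'_1=a_1$.
\item[(F2)] In a bi-Stirlitz track of index $(k,l)$, all $a_i$ and $b_j$ lie below $a_k\vee b_l$ \cite[Lemma~5.8]{SW1}.
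\item[(F3)] If $p\in\J(L)$ has nontrivial covers $p\leq u_0\vee u_1$ and $p\leq v_0\vee v_1$, then $p\leq u_0\vee v_0$ or $p\leq u_0\vee v_1$. This is immediate from the identity (B).
\end{itemize}

\begin{lemma}\label{L:Fails}
If $L\in\SUB$ has a bi-Stirlitz track of index $(k,l)$, then \Id{k,l} fails in~$L$.
\end{lemma}

\begin{proof}
Applying (F2) to initial segments of the tracks, we get $a_i\leq a_{i+1}\vee b_1$ for $0\leq i<k$. As $a_0\nleq b_1$, induction gives $a_i\nleq b_1$ for all $i$. Furthermore,
\begin{equation}\label{Eq:Min}
z\leq a_{i+1}\text{ and }a_i\leq z\vee b_1\quad\text{imply}\quad z=a_{i+1}.
\end{equation}
Indeed, $a_i\nleq z\vee a_{i+1}=a_{i+1}$, so (F3) gives $a_i\leq z\vee a'_{i+1}$, and the cover $a_i\leq a_{i+1}\vee a'_{i+1}$ is minimal. The symmetric statements hold for the $b_j$.

Substitute $t=a_0$, $x_i=a_i$, $y_j=b_j$. The left hand side of \Id{k,l} becomes $a_0$. If the identity holds, then $a_0$ equals one of the joinands on the right. As $a_0\nleq a_1,b_1$, we may assume by symmetry that $a_0\leq b_1\vee w_1$, where, for some $i$ with $1\leq i<k$,
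\[
w_i=a_i\wedge a_{i+1},\qquad w_j=a_j\wedge(b_1\vee w_{j+1})\quad(1\leq j<i).
\]
By \eqref{Eq:Min} we obtain successively $w_1=a_1,\dots,w_i=a_i$. So $a_i\leq a_{i+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Lower}
Let $C$ be a finite chain. Every identity of $\SUB_n$ in at most $n+1$ variables holds in $\Co(C)$.
\end{lemma}

\begin{proof}
Suppose that $s\leq t$ fails at intervals $X_1,\dots,X_{n+1}$ of $C$. The value of $t$ is convex, so it omits an endpoint $p$ of the value of $s$. By induction on terms, $p$ is an endpoint of some $X_i$.

For a nonempty interval $I$, let $\nu(I)$ be the point of $I$ nearest to $p$. Put $W=\set{\nu(X_i)\mid X_i\neq\es}$, so that $p\in W$ and $|W|\leq n+1$. For nonempty intervals $I$, $J$ we have $\nu(I\vee J)\in\set{p,\nu(I),\nu(J)}$, and $\nu(I\cap J)\in\set{\nu(I),\nu(J)}$ if $I\cap J\neq\es$. So $\es$ and the intervals $I$ with $\nu(I)\in W$ form a sublattice $S$ of $\Co(C)$ containing all $X_i$. The map $I\mapsto I\cap W$ is a homomorphism from $S$ to $\Co(W)$, because a point of $(I\vee J)\setminus(I\cup J)$ lies between $\nu(I)$ and $\nu(J)$. Hence $s\leq t$ fails in $\Co(W)$, which belongs to $\SUB_n$.
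\end{proof}

\begin{theorem}\label{T:Rank}
Let $n\geq1$. A lattice in $\SUB$ belongs to $\SUB_n$ iff it satisfies \Id{k,n+1-k} for $1\leq k\leq\lceil n/2\rceil$. No set of identities in at most $n+1$ variables defines $\SUB_n$ within $\SUB$. For $n\geq3$, the least number of variables in an equational basis of $\SUB_n$ is exactly $n+2$.
\end{theorem}

\begin{proof}
As $\Fil L$ satisfies the same identities as $L$, the first assertion follows from Lemma~\ref{L:Holds}, (F1), and Lemma~\ref{L:Fails}. If $C$ is a chain with $n+2$ elements, then $\Co(C)\in\SUB\setminus\SUB_n$ by \cite[Corollary~6.7]{SW2}, so Lemma~\ref{L:Lower} gives the second assertion. The third follows, since (S), (U), and (B) have at most five variables each.
\end{proof}

\section{Finite members of $\SUB$ and $\SUB_n$}\label{S:Fin}

\begin{theorem}\label{T:FEP}
Let $A$ be a finite subset of a lattice $L\in\SUB$. There are a finite poset $Q$ and a one-to-one map $A\to\Co(Q)$ that preserves each join and meet of two elements of $A$ whose value lies in $A$. If $L\in\SUB_n$, then $Q$ can be taken of length at most $n$.
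\end{theorem}

\begin{proof}
Let $L$ be a sublattice of $\Co(P)$. For $p\in P$, put $f(p)=(\alpha(p),\beta(p))$, where $\alpha(p)$ is the set of members of $A$ that meet $\dn p$, and $\beta(p)$ is the set of those that meet $\up p$. Order the finite set $Q=f[P]$ by letting $(\alpha,\beta)\utr(\alpha',\beta')$ iff $\alpha\subseteq\alpha'$ and $\beta\supseteq\beta'$. If $P$ has length at most $n$, add the height of $p$ to $f(p)$ as a third coordinate, and require in addition that it increase strictly along $\tr$; then $Q$ has length at most $n$. In both cases $f\colon P\to Q$ is surjective and order-preserving.

For $X\in A$, let $X'$ be the set of points of $Q$ with $X\in\alpha\cap\beta$. It is convex, and $f^{-1}[X']=X$. Hence $X\mapsto X'$ is one-to-one and preserves the meets in question. Suppose that $X$, $Y$, and $Z=X\vee Y$ belong to $A$. Then $X'\vee Y'\subseteq Z'$. Conversely, every $p\in Z$ lies between two points of $X\cup Y$, so $f(p)$ lies between two points of $X'\cup Y'$. Thus $Z'=X'\vee Y'$.
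\end{proof}

\begin{corollary}\label{C:Quasi}
Each of $\SUB$ and $\SUB_n$ is generated, as a quasivariety, by its members $\Co(Q)$ with $Q$ finite. In particular, $\SUB$ is the quasivariety join of the $\SUB_n$.
\end{corollary}

\begin{proof}
If a quasi-identity fails in $L$, apply Theorem~\ref{T:FEP} to the set of values of all its subterms.
\end{proof}

\section{Subvarieties of $\SUB_2$}\label{S:Two}

For nonempty disjoint sets $I$ and $J$, let $P_{I,J}=I\cup\set p\cup J$ be the poset of \cite{SW2} in which $I$ and $J$ are antichains and $x\tr p\tr y$ for $x\in I$, $y\in J$. Order the set $\Delta=\set{(i,j)\mid0\leq i\leq j<\omega}$ componentwise. We attach a lattice $S_{i,j}\in\SUB_2$ to each of its elements:
\begin{itemize}
\item[---] $S_{i,j}=\Co(P_{I,J})$, where $|I|=i\geq1$ and $|J|=j$;
\item[---] $S_{0,j}$ is the sublattice $\set{X\mid p\in X\Rightarrow c\in X}$ of $\Co(P_{\set c,J})$, where $|J|=j\geq1$;
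\item[---] $S_{0,0}$ is the two-element chain.
\end{itemize}
If $I\subseteq I'$ and $J\subseteq J'$, then $P_{I,J}$ is convex in $P_{I',J'}$. It follows that $S_{i,j}$ embeds into $S_{i',j'}$ whenever $(i,j)\leq(i',j')$.

\begin{lemma}\label{L:SI}
Every finite subdirectly irreducible $L\in\SUB_2$ is isomorphic to some~$S_{i,j}$.
\end{lemma}

\begin{proof}
The lattice $L$ is dually $2$-distributive and has no sequence $a\DD b\DD c$, by \cite[Lemma~3.1, Proposition~3.4, Theorem~3.7]{SW2}. Being subdirectly irreducible, it has a unique $\DD$-minimal element $p$, see \cite{FJN}. So $\J(L)=\set p\cup R$, where $R=\set{q\mid p\DD q}$. The elements of $R$ are join-prime, and none lies above $p$. If $R=\es$, then $L\cong S_{0,0}$.

Otherwise, $R$ is an antichain \cite[Lemma~2.4]{SW3}. It splits into nonempty blocks $I$, $J$ such that, for $x,y\in R$, we have $p\leq x\vee y$ iff $x$ and $y$ lie in different blocks \cite[Proposition~5.1]{SW1}. By dual $2$-distributivity, if $p$ lies below the join of a subset of $R$, then it lies below the join of two of its elements. Hence $L$ is isomorphic to the lattice of those lower subsets of $\J(L)$ that contain $p$ whenever they meet both $I$ and $J$.

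If no element of $R$ lies below $p$, this lattice is $\Co(P_{I,J})$. Suppose that $c<p$, with $c\in I$, say. For $x\in I$ and $y\in J$ we have $c\leq x\vee y$, whence $c=x$. So $I=\set c$. No $y\in J$ lies below $p$, for otherwise $p=c\vee y$. Thus $L\cong S_{0,|J|}$.
\end{proof}

For $i,j\geq1$, with $r,r'$ ranging over $\set{1,\dots,i}$ and $s,s'$ over $\set{1,\dots,j}$, put
\begin{align*}
\lambda_{i,j}&=t\wedge\bigwedge_{r,s}(x_r\vee y_s),\\
\rho_{i,j}&=\bigvee_r(t\wedge x_r)\vee\bigvee_s(t\wedge y_s)\\
&\qquad\vee\bigvee_{r<r'}\bigl(t\wedge((x_r\wedge x_{r'})\vee y_1)\bigr)\vee\bigvee_{s<s'}\bigl(t\wedge(x_1\vee(y_s\wedge y_{s'}))\bigr).
\end{align*}
Let \Ed{0,0} be the identity $x=y$. For $j\geq1$ let \Ed{0,j} be $\lambda_{1,j}\leq\rho_{1,j}$, and for $1\leq i\leq j$ let \Ed{i,j} be
\[
\lambda_{i,j}\leq\rho_{i,j}\vee\bigl(t\wedge((t\wedge x_1)\vee y_1)\bigr)\vee\bigl(t\wedge(x_1\vee(t\wedge y_1))\bigr).
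\]

\begin{lemma}\label{L:E}
The identity \Ed{i,j} fails in $S_{i',j'}$ iff $(i,j)\leq(i',j')$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$. To see that \Ed{i,j} fails in $S_{i,j}$, substitute the singletons of $I$ (or $\set c$, if $i=0$) for the $x_r$ and those of $J$ for the $y_s$. Take $t=\set p$ if $i\geq1$, and $t=\set{p,c}$ if $i=0$. Then $p$ belongs to the left hand side only. The failure persists in every $S_{i',j'}$ with $(i,j)\leq(i',j')$.

Conversely, let \Ed{i,j} fail in $S_{i',j'}$ at $T$, $X_r$, $Y_s$. The identity holds in distributive lattices, so $j'\geq1$ and $S_{i',j'}\subseteq\Co(P_{I,J})$, where $|I|=\max(i',1)$ and $|J|=j'$. An extremal point of the left hand side lies in $T\cap X_1$ or $T\cap Y_1$. So the failure occurs at $p$. Thus $p\in T$, and $p$ belongs to every $X_r\vee Y_s$ but to no $X_r$ or $Y_s$. Hence the $X_r$ are nonempty subsets of one of $I$, $J$, and the $Y_s$ are nonempty subsets of the other. As $p$ is outside the right hand side, the $X_r$ are pairwise disjoint, and so are the $Y_s$. This gives $j\leq j'$ and $i\leq\max(i',1)$.

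It remains to exclude the case $i\geq1$, $i'=0$. In that case $c\in T$, and one of $X_1$, $Y_1$ equals $\set c$. So $p$ belongs to one of the last two joinands of \Ed{i,j}, a contradiction.
\end{proof}

\begin{theorem}\label{T:Two}
The map $\mathbf V\mapsto\Delta_{\mathbf V}=\set{(i,j)\mid S_{i,j}\in\mathbf V}$ is an isomorphism from the lattice of subvarieties of $\SUB_2$ onto the lattice of lower subsets of $\Delta$. Each $\mathbf V$ is defined within $\SUB_2$ by the identities \Ed{i,j}, for $(i,j)$ minimal in $\Delta\setminus\Delta_{\mathbf V}$. In particular, every subvariety of $\SUB_2$ is finitely based.
\end{theorem}

\begin{proof}
The set $\Delta_{\mathbf V}$ is a lower subset. Since $\SUB_2$ is locally finite \cite[Theorem~4.10]{SW2}, Lemma~\ref{L:SI} shows that $\mathbf V$ is generated by the $S_{i,j}$ it contains. So our map is an order-embedding. Given a lower subset $\Lambda$, let $\mathbf V$ be defined within $\SUB_2$ by the \Ed{i,j} with $(i,j)$ minimal in $\Delta\setminus\Lambda$. Then $\Delta_{\mathbf V}=\Lambda$ by Lemma~\ref{L:E}. Finally, a subset of $\omega\times\omega$ has only finitely many minimal elements.
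\end{proof}

\section{Posets of length $3$}\label{S:Three}

For a poset $P$ of length at most $3$, let $\Gamma(P)$ be the graph whose vertices are the non-extremal elements of $P$, two distinct vertices being adjacent if they are comparable. If $a\tr b$ are vertices, we call $a$ \emph{lower} and $b$ \emph{upper}. No vertex is both.

Conversely, let $G$ be a bipartite graph whose two sides are called lower and upper. Put $a\tr b$ for each edge with $a$ lower and $b$ upper, and add a least element $0$ and a largest element $1$. This gives a poset $\widehat G$ with $\Gamma(\widehat G)=G$.

\begin{lemma}\label{L:Tree}
Let $G$ be a finite tree, and let $\KK$ be a class of posets of length at most $3$. If $\Co(\widehat G)\in\EMB(\KK)$, then $G$ is isomorphic to a subgraph of $\Gamma(P)$ for some $P\in\KK$.
\end{lemma}

\begin{proof}
Fix a vertex $u$ and a homomorphism $\Co(\widehat G)\to\Co(P)$, with $P\in\KK$, such that $X_u\neq\es$. By Lemma~\ref{L:Lift}, the sets $X_v$, for $v\in G$, are pairwise disjoint sets of vertices of $\Gamma(P)$. If $a\tr b$ is an edge, the same lemma, applied to $0\tr a\tr b$ and $a\tr b\tr1$, shows that each element of $X_a$ has a neighbour in $X_b$, and conversely. So we can choose the image of $v$ in $X_v$ by induction on the distance from $u$ to $v$.
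\end{proof}

For $k\geq1$, let $G_k$ be the following tree. Start with a path
\[
b_0,\ a_1,\ b_1,\ a_2,\ \dots,\ b_k,\ a_{k+1},\ b_{k+1},
\]
called the \emph{spine}. Attach one leaf $c_j$ to $b_j$ for $1\leq j\leq k$, and three leaves to each of $b_0$ and $b_{k+1}$. The $b_j$ are upper, and the remaining $2k+7$ vertices are lower.

\begin{theorem}\label{T:Cont}
The powerset of $\omega$ order-embeds into the poset of varieties of the form $\SUB(\KK)$ contained in $\SUB_3$. In particular, there are $2^{\aleph_0}$ such varieties.
\end{theorem}

\begin{proof}
For a set $S$ of positive integers, let $\KK^S$ be the universal class of posets $P$ of length at most $3$ such that $\Gamma(P)$ has no subgraph isomorphic to $G_k$ with $k\notin S$. The tree $G_k$ has exactly two vertices of degree $4$, at distance $2k+2$, and none of larger degree. So $G_k$ is isomorphic to a subgraph of $G_j$ only for $j=k$. Hence $\widehat G_k\in\KK^S$ for $k\in S$. For $k\notin S$, Lemma~\ref{L:Tree} and Theorem~\ref{T:Var} give $\Co(\widehat G_k)\notin\SUB(\KK^S)$. Thus $S\mapsto\SUB(\KK^S)$ is an order-embedding.
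\end{proof}

We turn to finitely axiomatizable classes.

\begin{definition}
Let $\KK_0$ be the class of posets of length at most $3$ that satisfy the following two conditions and their duals.
\begin{itemize}
\item[(K1)] Each element lies strictly below at most two lower vertices.
\item[(K2)] For each upper vertex $b$, there are at most two elements $z$ such that $z\tr a\tr b$ for some $a$.
\end{itemize}
\end{definition}

This is a self-dual, finitely axiomatizable universal class.

\begin{lemma}\label{L:Count}
$\Co(\widehat G_k)\notin\EMB(\KK_0)$, for all $k\geq1$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{L:Tree}, $G_k$ is a subgraph of $\Gamma(P)$ for some $P\in\KK_0$. By self-duality we may assume that its lower vertices are lower in $P$. Choose $z(a)\tr a$ for each lower vertex $a$ of $G_k$. By (K1), each fibre of $z$ has at most two elements. By (K2), $z$ takes at most two values on the neighbours of each $b_j$. So the neighbours of $b_j$ include a two-element fibre if $1\leq j\leq k$, and two such fibres if $j\in\set{0,k+1}$. These $k+4$ fibres are distinct, since two vertices of a tree have at most one common neighbour. Hence $2k+8\leq2k+7$, a contradiction.
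\end{proof}

The obstruction disappears when the spine is cut. For $1\leq i\leq k$, let $H_{k,i}$ be $G_k$ with $b_i$ and $c_i$ removed. Partition its lower vertices into pairs as follows. Split the four neighbours of $b_0$ into two pairs, and likewise those of $b_{k+1}$. Pair $c_j$ with $a_{j+1}$ for $j<i$, and with $a_j$ for $j>i$. The neighbours of each upper vertex then meet exactly two pairs.

Let $P_{k,i}$ be the poset obtained from $\widehat H_{k,i}\setminus\set{0,1}$ by adding a new minimal element below each pair and a new maximal element above each upper vertex, and closing under transitivity. We write $z(a)$ for the minimal element below a lower vertex $a$, and $t(b)$ for the maximal element above an upper vertex $b$. An \emph{enrichment} of $P_{k,i}$ is a poset obtained by adding any set of relations $z(a)\tr t(b)$. It has the same three-element chains as $P_{k,i}$, thus the same convex sets. Every enrichment belongs to $\KK_0$, and each of its vertices is comparable with at most seven other elements.

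\begin{proposition}\label{P:NFB}
Let $\KK\subseteq\KK_0$ be a universal class that contains an enrichment of each $P_{k,i}$. Then $\EMB(\KK)$ is not finitely based.
\end{proposition}

\begin{proof}
Let $\pi\colon P_{k,i}\to\widehat H_{k,i}$ fix the vertices, send the minimal elements to $0$, and send the maximal elements to $1$. This map is surjective and order-preserving. If $u\tr\pi(x)\tr w$, then $y\tr x\tr y'$ for some $y$, $y'$ with $\pi(y)=u$ and $\pi(y')=w$. Hence $X\mapsto\pi^{-1}[X]$ is a lattice embedding, and $\Co(\widehat H_{k,i})\in\EMB(\KK)$.

Suppose that finitely many inequalities $s\leq t$ define $\EMB(\KK)$, and take $k$ larger than all the numbers $|s|$. By Lemma~\ref{L:Count}, one of them fails in $\Co(\widehat G_k)$. The set $W$ given by Lemma~\ref{L:Wit} misses $\set{b_i,c_i}$ for some $i\in\set{1,\dots,k}$. So the inequality fails in $\Co(\widehat H_{k,i})$, a contradiction.
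\end{proof}

\begin{corollary}\label{C:NFB}
The variety $\EMB(\KK_0)$ is not finitely based.
\end{corollary}

We shall now use enrichments to encode tilings. A set $\BB$ of $N\times N$ matrices over $\set{0,1}$ is \emph{solvable} if there is an array $\gamma\colon\mathbb Z^2\to\set{0,1}$ all of whose $N\times N$ blocks belong to $\BB$. Solvability is undecidable. This is the binary form of R.~Berger's theorem \cite{Ber} that no algorithm decides whether a finite set of Wang tiles tiles the plane. (Code the $j$th of $\tau$ tiles by the horizontal word $11(00)^{j-1}01(00)^{\tau-j}0$. The factor $11$ marks the start of each word, so correct coding, vertical alignment, and matching of tiles can all be checked on blocks of a computable size.)

A \emph{marked path} in $P$ is a sequence $(v_r,e_r)_{1\leq r\leq m}$, with $m\geq7$, such that $v_1,\dots,v_m$ is a path of distinct vertices in $\Gamma(P)$, and $e_r\tr v_r$ if $v_r$ is lower, while $v_r\tr e_r$ if $v_r$ is upper. An index $r\leq m-3$ is \emph{positive} if either $v_r$ is lower and $e_r$, $e_{r+3}$ are comparable, or $v_r$ is upper and they are incomparable. The marked path is \emph{positive} if the indices $2,\dots,m-4$ are all positive.

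\begin{definition}
Let $\KK_\BB$ be the class of all $P\in\KK_0$ with the following properties.
\begin{itemize}
\item[(K3)] Each vertex is comparable with at most seven other elements.
\item[(K4)] In a marked path with seven vertices, index $2$ is positive iff index $3$ is.
\item[(K5)] Let $(v_r,e_r)$ and $(w_s,f_s)$ be positive marked paths with $2N+5$ vertices each and no common vertex, with $v_4$ lower and $w_4$ upper. Then $\BB$ contains the $N\times N$ matrix whose $(r,s)$ entry is $1$ iff $e_{2r+2}\tr f_{2s+2}$.
\end{itemize}
\end{definition}

In posets of length at most $3$, being a marked path is a quantifier-free condition. So $\KK_\BB$ is defined by a universal sentence that can be computed from $\BB$.

\begin{lemma}\label{L:Solv}
If $\BB$ is solvable, then $\EMB(\KK_\BB)$ is not finitely based.
\end{lemma}

\begin{proof}
Let $\gamma$ be a solution. Give $a_j$ the position $2j-1$ and $b_j$ the position $2j$ on the spine. For spine vertices $a_j$ and $b_{j'}$ of $H_{k,i}$, let $d=2j'-2j+1$ be the difference of their positions. The elements $z(a_j)$ are pairwise distinct, and $z(a_j)\tr t(b_{j'})$ holds in $P_{k,i}$ iff $d=\pm1$. Form an enrichment $P$ by adding this relation exactly when $d=3$, or when $|d|\geq5$ and $\gamma(j,j')=1$. By Proposition~\ref{P:NFB}, it suffices to verify (K4) and (K5) in $P$.

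In a marked path of $P$, the mark of a lower vertex $a$ is $z(a)$, and that of an upper vertex $b$ is $t(b)$. The vertices $v_2,\dots,v_{m-1}$ are not leaves, so they occupy consecutive positions on the spine. Our choices for $d=3$ and $d=-3$ make the indices $2,\dots,m-4$ all positive if the positions increase, and none of them positive if the positions decrease. This proves (K4).

In (K5), the positions therefore increase along both paths. The vertices $v_2,\dots,v_{2N+4}$ and $w_2,\dots,w_{2N+4}$ occupy disjoint intervals of the spine. Hence the positions of $v_{2r+2}$ and $w_{2s+2}$ differ by at least $5$ for $1\leq r,s\leq N$, and the matrix in question is a block of $\gamma$.
\end{proof}

\begin{lemma}\label{L:Unsolv}
If $\BB$ is not solvable, then $\EMB(\KK_\BB)$ is generated by a finite lattice.
\end{lemma}

\begin{proof}
By compactness, there is $n\geq N$ such that no $n\times n$ array has all its $N\times N$ blocks in $\BB$. Let $P\in\KK_\BB$, and suppose that $\Gamma(P)$ contains a path with $m=4n+12$ vertices. Mark it in any way. By (K4), the indices $2,\dots,m-4$ are all positive or all non-positive. Reversing the path exchanges these two cases, since exactly one of $v_r$, $v_{r+3}$ is lower. So we may assume that the path is positive, and then so are its subpaths with at least seven vertices.

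Choose disjoint subpaths $(v_r,e_r)$ and $(w_s,f_s)$, with $2n+5$ vertices each, such that $v_4$ is lower and $w_4$ is upper. Consider the $n\times n$ array that records whether $e_{2r+2}\tr f_{2s+2}$. By (K5), all its $N\times N$ blocks belong to $\BB$, a contradiction. In view of (K3), the connected components of $\Gamma(P)$ thus have size bounded independently of $P$.

For a component $C$, let $P_C$ be the set of elements comparable with some element of $C$. By (K3), its size is bounded as well. An element of $P_C$ that is not extremal in $P$ belongs to $C$, so all elements comparable with it belong to $P_C$. It follows that $X\mapsto X\cap P_C$ is a homomorphism from $\Co(P)$ to $\Co(P_C)$. Likewise, $X\mapsto X\cap\set e$ is a homomorphism for each extremal $e$. These maps separate the elements of $\Co(P)$. So the variety $\EMB(\KK_\BB)$ is generated by finitely many finite lattices, and thus by their product.
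\end{proof}

\begin{theorem}\label{T:Undec}
There is no algorithm that decides, for a class $\KK$ of posets of length at most $3$ given by finitely many forbidden finite subposets, whether the variety $\EMB(\KK)$ is finitely based.
\end{theorem}

\begin{proof}
By a theorem of R.~McKenzie \cite{McK}, every finite lattice generates a finitely based variety. Hence, by Lemmas~\ref{L:Solv} and~\ref{L:Unsolv}, $\EMB(\KK_\BB)$ is finitely based iff $\BB$ is not solvable.
\end{proof}

\section{Open problems}

Example~\ref{E:Seven} shows that $\SUB(\KK)$ can be larger than $\EMB(\KK)$, but it leaves room for a different class of posets.

\begin{problem}
Is every variety $\SUB(\KK)$ equal to $\EMB(\KK')$ for some class $\KK'$?
\end{problem}

Theorem~\ref{T:Undec} rules out an effective general criterion for a finite basis, so particular classes retain their interest.

\begin{problem}
Is the variety that Corollary~\ref{C:Conn} associates with the N-free posets finitely based?
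\end{problem}

For $n=2$, Theorem~\ref{T:Rank} determines the number of variables only relative to $\SUB$.

\begin{problem}
Is the least number of variables in a basis of $\SUB_2$ four or five?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ber}
R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{BRV}
P. Blackburn, M. de Rijke, and Y. Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem{Fine}
K. Fine, \emph{Some connections between elementary and modal logic}, Proceedings of the Third Scandinavian Logic Symposium, North-Holland, 1975, 15--31.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.\,B. Nation, \emph{Free Lattices}, Math. Surveys Monogr. \textbf{42}, Amer. Math. Soc., 1995.

\bibitem{Gold}
R. Goldblatt, \emph{Canonical extensions and ultraproducts of polarities}, Algebra Universalis \textbf{79} (2018); arXiv:1709.09798.

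\bibitem{Jon}
B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{McK}
R. McKenzie, \emph{Equational bases for lattice theories}, Math. Scand. \textbf{27} (1970), 24--38.

\bibitem{SW1}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex sets, I. The main representation theorem}, J. Algebra \textbf{277} (2004); arXiv:math/0501341.

\bibitem{SW2}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex sets, II. Posets of finite length}, Internat. J. Algebra Comput. \textbf{13} (2003); arXiv:math/0501340.

\bibitem{SW3}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex sets, III. The case of totally ordered sets}, Internat. J. Algebra Comput. \textbf{14} (2004); arXiv:math/0501339.

\bibitem{SZ1}
M. Semenova and A. Zamojska-Dzienio, \emph{On lattices embeddable into lattices of order-convex sets. Case of trees}, Internat. J. Algebra Comput. \textbf{17} (2007).

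\bibitem{SZ2}
M. Semenova and A. Zamojska-Dzienio, \emph{Lattices of order-convex sets of forests}, Order \textbf{27} (2010).

\bibitem{SZ3}
M. Semenova and A. Zamojska-Dzienio, \emph{On lattices embeddable into lattices of order-convex sets. II. Star-like posets}, Algebra Universalis.

\end{thebibliography}

\end{document}
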